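\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\renewcommand{\L}{\Lambda}
\newcommand{\tL}{\tilde\Lambda}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\str}{str}

\title{The Rate of Density of Clique Triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berggren showed that the support $\tau$-tilting modules of a gentle algebra index a unimodular triangulation of a dense subset of its cone of flows. We determine how quickly this triangulation fills the cone. For a representation-infinite gentle algebra with $n$ vertices, the proportion of the cone missed by the cliques whose routes have length at most $r$ lies between constant multiples of $1/r$ and $(\log r)^{n-2}/r$. The same bounds hold for the proportion of integer flows of size at most $r$ which the whole triangulation misses, and for the proportion of integer g-vectors of size at most $r$ which are not rigid. The upper bounds are attained for every $n\geq2$. We also prove that the triangulation is regular, with an explicit height function on routes.
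\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We begin with an overview, and then state our results for turbulence polyhedra and for g-vector fans in turn.

\subsection{Overview of the main ideas}

Danilov, Karzanov and Koshevoy~\cite{DKK} used framings of a directed acyclic graph to construct regular unimodular triangulations of its flow polytope. Some of these triangulations describe the $\tau$-tilting theory of a gentle algebra~\cite{WIWT}. Berggren~\cite{B} extended this picture to every gentle algebra $\L$. The fringed quiver $\tL$ of~\cite{PPP,BDMTY} has a cone of flows $\F_{\geq0}(\tL)$, whose slice of unit flows is the turbulence polyhedron $\F_1(\tL)$. The maximal cliques of routes index a unimodular \textbf{clique triangulation} of a dense subset of each. Related constructions appear in~\cite{ABD,B2}.

When $\L$ is representation-infinite, the triangulation has infinitely many simplices and is not complete. Its density is deduced in~\cite{B} from the density of the g-vector fan~\cite{AY,PY}. The strongest earlier result we know is that the missing points lie in countably many hyperplanes. This is due to Asai~\cite{A} for g-vector fans, and it also follows from the vortex dissection of~\cite{B}. It gives no rate. It does not say how long the routes must be before most of the cone is covered, and it gives no power saving in the number of missing lattice points. We answer both questions with bounds that are optimal for each number of vertices. We also settle the question of regularity raised in~\cite{B}.

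Our main tool is a sequence of finite subdivisions of the cone of flows. The $r$-th subdivision records which strings of length at most $r$ a flow uses. Its cells are generated by routes and bands of length $O(r)$. It follows that a random flow in a cell which is not yet a clique cone uses a new route of length at most $R$, except with probability $O(r/R)$. A flow uses at most $n$ bending routes, and summing over the scales at which they appear produces the logarithms.

Several ingredients are borrowed from the theory of interval exchanges. The subdivisions are a form of train track splitting. The count of strings in Lemma~\ref{lem:gen} is the usual argument with special factors~\cite{Cas}, and conditioning on a cell follows the spirit of Kerckhoff's estimates~\cite{Ker}. The extremal examples use Rauzy induction and a theorem of Veech and Zorich.

\subsection{Results on turbulence polyhedra}

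Let $\L$ have $n$ vertices and let $d=\dim\F_{\geq0}(\tL)$. The \textbf{size} $|F|$ of a flow is the sum of its values on all arrows. We measure what the triangulation misses in two ways.
\begin{itemize}
\item $V(r)$ is the volume of the set of flows of size at most $1$ which are not clique combinations of routes of length at most $r$.
\item $N(L)$ is the number of integer flows of size at most $L$ which are not clique combinations.
\end{itemize}
The number of all integer flows of size at most $L$ has order $L^d$. We write $f\lesssim g$ if $f$ is at most a constant times $g$, where the constant depends only on $\L$. We write $f\asymp g$ if $f\lesssim g\lesssim f$.

\begin{thmIntro}[Theorem~\ref{thm:upper}, Propositions~\ref{prop:NV} and~\ref{prop:lower}]\label{A}
Let $\L$ be a representation-infinite gentle algebra. For all large $r$ and $L$,
\[
\frac1r\ \lesssim\ V(r)\ \lesssim\ \frac{(\log r)^{n-2}}{r}
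\qquad\text{and}\qquad
L^{d-1}\ \lesssim\ N(L)\ \lesssim\ L^{d-1}(\log L)^{n-2}.
\]
\end{thmIntro}

Thus $V(r)=r^{-1+o(1)}$ and $N(L)=L^{d-1+o(1)}$ for every such algebra. The power of the logarithm cannot be lowered. Let $\L_n$ be the gentle algebra with arrows $e_i,f_i:i\to i+1$ for $1\leq i<n$ and relations $e_if_{i+1}$ and $f_ie_{i+1}$.

\begin{thmIntro}[Theorem~\ref{thm:kron}]\label{B}
For every $n\geq2$, the algebra $\L_n$ has $V(r)\asymp(\log r)^{n-2}/r$ and $N(L)\asymp L^{d-1}(\log L)^{n-2}$ for large $r$ and $L$.
\end{thmIntro}

\begin{example}
For the double Kronecker algebra $\L_3$ we have $d=5$. By~\cite[\S10]{B}, its bundle walls come in two families indexed by coprime pairs $(b,c)$. Each wall is spanned by the two straight routes, one bending route and one band, and the last two have length of order $b+c$. Such a wall holds roughly $L^4/(b+c)^2$ integer flows of size at most $L$. The sum over $(b,c)$ has order $L^4\log L$.
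\end{example}

We do not determine the exact power of the logarithm for each individual algebra. It is not a function of $n$ alone, as we note at the end of Section~\ref{sec:g}.

We turn to regularity. For a route $p=\alpha_1^{\e_1}\cdots\alpha_m^{\e_m}$, define its \textbf{height} by
\[
h(p)=\sum_{i<j,\ \e_i\neq\e_j}12^{\,i-j}.
\]

\begin{thmIntro}[Theorem~\ref{thm:reg}]\label{C}
The clique triangulation of every gentle algebra is regular. More precisely, there is a convex function $H$ on $\F_{\geq0}(\tL)$ which is linear on the cone of each bundle and has value $h(p)$ at the indicator vector of each self-compatible route $p$. For each maximal clique, the linear function that agrees with $H$ on its cone is strictly less than $H$ at all other flows.
\end{thmIntro}

In the representation-finite case, regularity can also be deduced from the polytopal realization of the g-vector fan in~\cite{PPP}.

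\subsection{Results on g-vector fans}

For an algebra with $n$ simple modules, let $M(L)$ be the number of $\theta\in\Z^n$ with $\|\theta\|_\infty\leq L$ which lie outside the g-vector fan.

\begin{thmIntro}[Theorem~\ref{thm:g}]\label{D}
For a representation-infinite gentle algebra and large $L$,
\[
L^{n-1}\ \lesssim\ M(L)\ \lesssim\ L^{n-1}(\log L)^{n-2}.
\]
The upper bound is attained by $\L_n$.
\end{thmIntro}

\subsection*{Structure of the paper}

Section~\ref{sec:bac} states the results of~\cite{B} that we use. Section~\ref{sec:cells} constructs the finite subdivisions. Sections~\ref{sec:rate}, \ref{sec:kron}, \ref{sec:reg} and~\ref{sec:g} prove Theorems~\ref{A}, \ref{B}, \ref{C} and~\ref{D}, respectively.

\section{Background on Gentle Algebras and Flows}\label{sec:bac}

\subsection{Strings and trails}

Let $\L$ be a finite-dimensional gentle algebra with $n$ vertices over an algebraically closed field. Its \textbf{fringed quiver} $\tL$ is the gentle bound quiver obtained by attaching arrows to and from new \textbf{fringe} vertices of degree one, until each original vertex has two incoming and two outgoing arrows. The original vertices are \textbf{internal}. Let $E$ be the set of arrows of $\tL$.

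A \textbf{string} is a reduced walk in arrows and inverse arrows which contains no relation and no inverse of a relation. Its length is written $|\sigma|$. We distinguish a string from its inverse. Accordingly, each internal vertex carries two mutually inverse strings of length zero, one for each direction of passage.

A string $\sigma$ is \textbf{inner} if both of its ends are internal. It then has exactly two extensions $\alpha\sigma,\ \beta^{-1}\sigma$ by one letter on the left, and two extensions $\sigma\gamma,\ \sigma\delta^{-1}$ on the right, where $\alpha,\beta,\gamma,\delta$ are arrows. If $|\sigma|=0$, then $\alpha\beta$ and $\delta\gamma$ are the two relations at its vertex. We keep this notation for the four arrows around an inner string, and put
\[
\sigma^\wedge=\beta^{-1}\sigma\gamma,\qquad \sigma^\vee=\alpha\sigma\delta^{-1}.
\]

A \textbf{route} is a string between fringe vertices. It is \textbf{straight} if it is an oriented path or the inverse of one, and \textbf{bending} otherwise. Each arrow lies on exactly one straight route. A \textbf{band} is a primitive closed string all of whose powers are strings, and its substrings are the substrings of its powers. Routes and bands are \textbf{trails}. Trails are considered up to inversion and, for bands, rotation.

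Two trails \textbf{kiss} if, up to inversion, one contains $\sigma^\wedge$ and the other contains $\sigma^\vee$ for some inner $\sigma$. A \textbf{bundle} is a set of trails in which no trail kisses itself or another. A \textbf{clique} is a bundle of routes. A trail is \textbf{self-compatible} if it does not kiss itself. Straight routes kiss nothing.

\subsection{Flows}

A \textbf{flow} is a function $F:E\to\mathbb R_{\geq0}$ with $F(\alpha)+F(\beta)=F(\gamma)+F(\delta)$ at each internal vertex with relations $\alpha\beta$ and $\delta\gamma$. We abbreviate the cone of flows $\F_{\geq0}(\tL)$ to $\F$. The \textbf{strength} $\str(F)$ is half the sum of $F$ over the fringe arrows, and $\F_1(\tL)$ is the set of flows of strength $1$.

The \textbf{indicator vector} $\I(p)$ of a trail counts how often it uses each arrow. It is a flow of size $|p|$, with strength $1$ for a route and $0$ for a band. The \textbf{cone} of a bundle is generated by the indicator vectors of its trails. Its points are \textbf{bundle combinations}, or \textbf{clique combinations} if the bundle is a clique.

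Interiors and volumes are taken in the linear span of $\F$, with the lattice of integer points given covolume $1$. For $X\subseteq\F$ we write $X(L)=\{F\in X:|F|\leq L\}$. Let $s$ be the number of straight routes.

\begin{thm}[{\cite[\S\S1.2, 4, 5, 7]{B}}]\label{thm:B}
The following hold.
\begin{enumerate}
\item We have $d=n+s$. Every maximal clique consists of the $s$ straight routes and $n$ bending routes, and its indicator vectors are linearly independent.
\item A flow has at most one expression as a bundle combination with positive coefficients. Every integer flow has one, and its coefficients are integers.
\item The clique combinations are dense in $\F$.
\end{enumerate}
\end{thm}

We also use Berggren's \textbf{flow algorithm}. Given a flow $F$, attach a copy of $[0,F(\alpha))$ to each of $\alpha$ and $\alpha^{-1}$, for every arrow $\alpha$. At an inner string of length zero, lay the intervals of $\alpha$ and $\beta^{-1}$ end to end in this order. Do the same with those of $\gamma$ and $\delta^{-1}$, and identify the two resulting intervals. This passes each point from one letter to the next. Repeating the step, a point follows a string until it reaches the fringe, if it ever does.

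\begin{thm}[{\cite[\S5.2]{B}}]\label{thm:alg}
Let $F$ be a bundle combination with positive coefficients. All but finitely many points follow a trail of the bundle, and each trail of the bundle is followed by an open interval of points.
\end{thm}

In particular, if an open interval of points never reaches the fringe, then $F$ is not a clique combination.

\section{Weightings and Finite Subdivisions}\label{sec:cells}

In this section we assign to each flow a weight on every string, and we group flows according to which short strings have positive weight.

\subsection{Weightings}

\begin{defn}
Let $1\leq r\leq\infty$. A \textbf{weighting of level $r$} is a function $\nu\geq0$ on the strings $\sigma$ with $1\leq|\sigma|\leq r$ such that
\begin{enumerate}
\item $\nu(\sigma^{-1})=\nu(\sigma)$,
\item the restriction of $\nu$ to $E$ is a flow, called its \textbf{underlying flow}, and
\item if $|\sigma|<r$ and $\sigma$ ends at an internal vertex, then $\nu(\sigma)$ is the sum of $\nu$ over the two right extensions of $\sigma$.
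\end{enumerate}
It is \textbf{kiss-free} if $\min(\nu(\sigma^\wedge),\nu(\sigma^\vee))=0$ for each inner $\sigma$ with $|\sigma|\leq r-2$.
\end{defn}

By (1), condition (3) also holds for left extensions. So a substring of a string of positive weight has positive weight.

For a trail $p$, let $\nu_p(\sigma)$ count the occurrences of $\sigma$ and of $\sigma^{-1}$ in $p$. For a band we count those starting in one period. This is a weighting with underlying flow $\I(p)$. If $q$ is a route, then $\nu_p(q)$ is $1$ for $p=q$ and $0$ otherwise.

\begin{lemma}\label{lem:mu}
For each $r$, every flow $F$ underlies a unique kiss-free weighting of level $r$.
\end{lemma}

\begin{proof}
We proceed by induction on length. Each string of length $m+2\geq2$ is one of the four two-sided extensions of a unique inner string $\sigma$ of length $m$. Their weights must form a nonnegative $2\times2$ matrix with row sums $x_\alpha=\nu(\alpha\sigma)$, $x_\beta=\nu(\beta^{-1}\sigma)$ and column sums $x_\gamma=\nu(\sigma\gamma)$, $x_\delta=\nu(\sigma\delta^{-1})$. We have $x_\alpha+x_\beta=x_\gamma+x_\delta$, by (2) if $m=0$ and by (3) otherwise. Exactly one such matrix vanishes at $\sigma^\wedge$ or at $\sigma^\vee$, namely
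\begin{equation}\label{eq:rec}
\begin{aligned}
\nu(\alpha\sigma\gamma)&=\min(x_\alpha,x_\gamma),&\qquad \nu(\sigma^\vee)&=\max(x_\alpha-x_\gamma,0),\\
\nu(\sigma^\wedge)&=\max(x_\gamma-x_\alpha,0),& \nu(\beta^{-1}\sigma\delta^{-1})&=\min(x_\beta,x_\delta).
\end{aligned}
\end{equation}
Invariance under inversion follows from uniqueness.
\end{proof}

Write $\mu_F$ for the kiss-free weighting of level $\infty$ with underlying flow $F$. Its restrictions are the kiss-free weightings of finite level. If $F=\sum a_p\I(p)$ is a bundle combination, then uniqueness gives $\mu_F=\sum a_p\nu_p$. Hence the coefficient of a route $p$ is $\mu_F(p)$. For any flow $F$, the routes $p$ with $\mu_F(p)>0$ form a clique.

\subsection{Cells}

Fix an integer $r\geq2$. Let $W_r(F)$ be the set of strings of length at most $r$ on which $\mu_F$ is positive. For a set $W$ of this form, put
\[
C_W=\{G\in\F:W_r(G)\subseteq W\}.
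\]
Every weighting of level $r$ supported in $W$ is kiss-free. By Lemma~\ref{lem:mu}, taking the underlying flow is therefore a linear bijection from the polyhedral cone of these weightings onto $C_W$. Thus $C_W$ is a polyhedral cone, its relative interior is $\{G:W_r(G)=W\}$, and $G\mapsto\mu_G(\sigma)$ is linear on $C_W$ whenever $|\sigma|\leq r$.

\begin{defn}
An \textbf{$r$-cell} is a cone $C_W$ of dimension $d$. Put $A=2|E|+1$. A \textbf{generator} of the $r$-cell $C_W$ is a trail of length at most $Ar$ all of whose nonempty substrings of length at most $r$ lie in $W$.
\end{defn}

There are finitely many $r$-cells. They cover $\F$ and have disjoint interiors. If $q$ is a generator of $C$, then $\mu_{\I(q)}$ agrees with $\nu_q$ up to level $r$, so $\I(q)\in C$.

\begin{lemma}\label{lem:gen}
An $r$-cell is generated as a cone by the indicator vectors of its generators.
\end{lemma}

\begin{proof}
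Let the cell be $C_W$. We first count strings. Let $w_k$ be the number of strings of length $k$ in $W$. For $k<r$, call such a string special if it has two right extensions in $W$, and let $u_k$ be the number of special strings of length $k$. Then $w_{k+1}\leq w_k+u_k$.

Deleting the first letter of a special string of length at least $2$ leaves a special string $\sigma$. The strings $\alpha\sigma$ and $\beta^{-1}\sigma$ are not both special, since otherwise $W$ would contain $\sigma^\wedge$ and $\sigma^\vee$. So $u_{k+1}\leq u_k$. As $u_1\leq w_1\leq2|E|$, we get $w_r\leq2|E|r$.

Next we show that for each nonzero $G\in C_W$ there is a generator $q$ with $\nu_q$ supported in $W_r(G)$ up to level $r$. If $W_r(G)$ contains a route, take that route. Otherwise condition (3) lets us extend an arrow of positive flow to a string of length $r$ in $W_r(G)$. Continue extending it to the right and to the left, keeping all substrings of length $r$ in $W_r(G)$. Condition (3), applied to the last or first $r-1$ letters, allows this until the fringe is reached.

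If some substring of length $r$ repeats, the first repetition closes up to a band of length at most $w_r$. If none repeats, we end with a route of length at most $w_r+r-1$. In both cases the trail is a generator as required.

Finally, subtract from $\mu_G$ the largest multiple of $\nu_q$ that keeps it nonnegative up to level $r$. The result is a weighting with smaller support, so the lemma follows by induction on the size of the support.
\end{proof}

\begin{defn}
The \textbf{finished routes} of an $r$-cell $C=C_W$ are the routes in $W$. They form a clique $K(C)$. The cell is \textbf{unfinished} if $|K(C)|<d$. The \textbf{remaining strength} of a flow is
\[
S_r(F)=\str(F)-\sum_{p\text{ a route},\ |p|\leq r}\mu_F(p).
\]
\end{defn}

\begin{lemma}\label{lem:cell}
Let $C$ be an $r$-cell.
\begin{enumerate}
\item The function $S_r$ is linear on $C$. It equals $1$ at generators which are routes of length greater than $r$, and $0$ at all other generators. Hence $0\leq S_r(F)\leq|F|/r$ on $C$.
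\item If $|K(C)|=d$, then $C$ is the cone of $K(C)$.
\item If $C$ is unfinished, then $S_r$ is not identically zero on $C$, and no interior point of $C$ is a clique combination of routes of length at most $r$.
\item If $|K(C)|=d-1$, then $C$ is the cone of a clique of routes of length at most $Ar$.
\end{enumerate}
\end{lemma}

\begin{proof}
The values in (1) follow from the formula for $\nu_q$ on routes. The inequality follows by writing $F$ as a nonnegative combination of generators.

The linear forms $G\mapsto\mu_G(p)$, for $p\in K(C)$, are dual to the vectors $\I(p)$ and vanish on all other generators. So $C$ is the sum of the cone of $K(C)$ and the cone $C'\subseteq C$ on which these forms vanish. Moreover $C'$ is spanned by the other generators and has dimension $d-|K(C)|$. This proves (2).

Let $C$ be unfinished, and let $F$ be a clique combination in its interior. Such an $F$ exists by Theorem~\ref{thm:B}(3). The routes of $F$ of length at most $r$ are exactly those of $K(C)$. The cone of $K(C)$ is a proper face of $C$, so $F$ also uses a route $q$ with $|q|>r$. Thus $S_r(F)>0$, which proves (3).

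All substrings of $q$ have positive weight under $\mu_F$, so $\I(q)\in C'$. If $|K(C)|=d-1$, then $C'$ is a ray, and $C$ is the cone of the clique $K(C)\cup\{q\}$. A generator on this ray has positive strength, so it is a route with indicator vector $\I(q)$. Hence $|q|\leq Ar$.
\end{proof}

Parts (2) and (3) show that
\begin{equation}\label{eq:V}
V(r)=\sum_{C\text{ an unfinished $r$-cell}}\vol C(1).
\end{equation}

\section{The Rate of Density}\label{sec:rate}

Throughout this section $\L$ is representation-infinite. Thus it has a band, and $n\geq2$.

\subsection{Two estimates within a cell}

The first estimate says that the remaining strength is rarely small.

\begin{lemma}\label{lem:slab}
If $C$ is an unfinished $r$-cell and $L,\eta>0$, then
\[
\vol\{G\in C(L):S_r(G)\leq\eta\}\ \leq\ \frac{dAr\eta}{L}\,\vol C(L).
\]
\end{lemma}

\begin{proof}
Triangulate $C$ into simplicial cones spanned by generators. It suffices to prove the bound in each such cone of dimension $d$. By Lemma~\ref{lem:cell}(1) and (3), one of its generators is a route $q$ with $r<|q|\leq Ar$, and the coefficient $b$ of $\I(q)$ in $G$ is at most $S_r(G)$.

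The flows of size at most $L$ in this cone form a $d$-simplex, on which $b|q|/L$ is a barycentric coordinate. Under the uniform distribution, a barycentric coordinate has density $d(1-x)^{d-1}\leq d$. So $b\leq\eta$ has probability at most $d|q|\eta/L$.
\end{proof}

The second estimate converts volumes into counts of lattice points.

\begin{lemma}\label{lem:box}
If $C$ is an $r$-cell and $0\leq\eta\leq\infty$, then the number of integer flows $F\in C(L)$ with $S_r(F)\leq\eta$ is at most
\[
\vol\{G\in C(L+dAr):S_r(G)\leq\eta+d\}.
\]
\end{lemma}

\begin{proof}
Choose generators $q_1,\dots,q_d$ with linearly independent indicator vectors. Let $\Pi=\sum_i[0,1)\,\I(q_i)$, and let the positive integer $D$ be its volume. Every point lies in exactly $D$ lattice translates of $\Pi$. Hence the union of the sets $F+\Pi$, over the flows $F$ being counted, has volume at least their number. This union lies in the displayed set.
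\end{proof}

\subsection{Upper bounds}

Choose an integer $r_0\geq2$ which is at least the length of every straight route, and put $r_i=2^ir_0$. Let $k_i(F)$ be the number of bending routes $p$ with $|p|\leq r_i$ and $\mu_F(p)>0$. It is nondecreasing in $i$, and $k_0,\dots,k_i$ are constant on the interior of each $r_i$-cell.

If $F$ is interior to $\F$ and $p$ is straight, then $F-t\I(p)$ is a flow for small $t>0$. Since $p$ kisses nothing, $\mu_F=\mu_{F-t\I(p)}+t\nu_p$, and so $\mu_F(p)>0$. Therefore an $r_i$-cell has $s+k_i$ finished routes, where $k_i$ is evaluated on its interior.

Define
\[
U_j(i)=\vol\{F\in\F(1):k_i(F)\leq j\},
\]
so that $U_{-1}=0$.

\begin{prop}\label{prop:U}
For $0\leq j\leq n-2$ and $i\geq0$, we have $U_j(i)\lesssim(i+1)^j\,2^{-i}$.
\end{prop}

\begin{proof}
For $m\geq0$, let $X_m$ be the set of $F\in\F(1)$ for which $m$ is the least index with $k_m(F)=j$. Up to a null set, $X_m$ is a union of sets $C(1)$ with $C$ an unfinished $r_m$-cell. We have $\vol X_0\lesssim1$, and $\vol X_m\leq U_{j-1}(m-1)$ for $m\geq1$.

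Suppose $F\in\F(1)$ and $k_i(F)=j$. Then $F\in X_m$ for some $m\leq i$, and no route with length in $(r_m,r_i]$ has positive weight. Hence
\[
S_{r_m}(F)=S_{r_i}(F)\leq1/r_i
\]
by Lemma~\ref{lem:cell}(1). By Lemma~\ref{lem:slab}, the flows in $X_m$ satisfying $S_{r_m}\leq1/r_i$ have volume at most $dA\,2^{m-i}\vol X_m$. Therefore
\[
U_j(i)\ \lesssim\ U_{j-1}(i)+2^{-i}\Big(1+\sum_{m=1}^i2^m\,U_{j-1}(m-1)\Big).
\]
For $j=0$ this is the claim. For $j\geq1$, induction bounds the $m$-th term of the sum by a constant times $m^{j-1}$, and the claim follows.
\end{proof}

\begin{thm}\label{thm:upper}
For large $r$ and $L$, we have $V(r)\lesssim(\log r)^{n-2}/r$ and $N(L)\lesssim L^{d-1}(\log L)^{n-2}$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:cell}(2) and (4), an $r_i$-cell with $k_i\geq n-1$ is the cone of a clique of routes of length at most $Ar_i$. So $V(Ar_i)\leq U_{n-2}(i)$. Since $V$ is nonincreasing, Proposition~\ref{prop:U} gives the first bound.

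Now let $L\geq r_0$, and let $F\in\F(L)$ be an integer flow which is not a clique combination. Write it as a bundle combination with positive integer coefficients. Let $m\geq0$ be least such that all of its routes have length at most $r_m$, and call $m$ the scale of $F$. Then $r_m\leq2L$ and $S_{r_m}(F)=0$.

Choose an $r_m$-cell $C$ containing $F$. It is not the cone of a clique, so it is unfinished and has $k_m\leq n-2$ on its interior. Every route of $F$ is a finished route of $C$. If $m\geq1$, one of these routes has length in $(r_{m-1},r_m]$ and is therefore bending. So $k_{m-1}\leq n-3$ on the interior of $C$.

Let $v_m$ be the sum of $\vol C(1)$ over the cells chosen for flows of scale $m$. We have shown that $v_m\leq U_{n-3}(m-1)$ for $m\geq1$, and clearly $v_0\lesssim1$.

Put $L'=L+dAr_m\asymp L$. Apply Lemma~\ref{lem:box} with $\eta=0$ to each chosen cell, and then Lemma~\ref{lem:slab} with $\eta=d$. The number of flows of scale $m$ is at most
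\[
\frac{d^2Ar_m}{L'}\,(L')^d\,v_m\ \lesssim\ L^{d-1}\,2^mv_m.
\]
If $n=2$, only $m=0$ contributes. If $n\geq3$, then $2^mv_m\lesssim m^{n-3}$ for $m\geq1$ by Proposition~\ref{prop:U}. Summing over $m\lesssim\log L$ gives the second bound.
\end{proof}

\subsection{Lower bounds}

The next result shows that it suffices to bound $N$ from below.

\begin{prop}\label{prop:NV}
For integers $r\geq2$, we have $N(r)\lesssim r^d\,V(r)$.
\end{prop}

\begin{proof}
A flow which is not a clique combination lies in an unfinished $r$-cell. Apply Lemma~\ref{lem:box} to each such cell with $L=r$ and $\eta=\infty$, and use~\eqref{eq:V}.
\end{proof}

\begin{prop}\label{prop:lower}
For large $L$, we have $N(L)\gtrsim L^{d-1}$.
\end{prop}

\begin{proof}
The indicator vector of a band is a nonzero integer flow of strength $0$. Its bundle combination therefore contains a self-compatible band $B$. Let $F_0$ be the sum of $\I(B)$ and the indicator vectors of all straight routes. This bundle combination is positive on every arrow, so it is interior to $\F$.

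By Theorem~\ref{thm:alg}, an open interval of points follows $B$ under $F_0$. Fix a point $y_0$ of this interval. At each step it lands in the interior of the interval of the next letter. So for all $(F,y)$ near $(F_0,y_0)$, the point $y$ follows $B$ for one period under $F$.

Each step translates the coordinate by an integer linear form in $F$. Hence $y$ returns at $y+\ell(F)$ for a fixed integer linear form $\ell$. We have $\ell(F_0)=0$, because $y_0$ follows $B$ forever inside a bounded interval.

If $F$ is near $F_0$ and $\ell(F)=0$, then an open interval of points is periodic, so $F$ is not a clique combination. Neither is any positive multiple of $F$. These flows contain a nonempty relatively open cone in the rational subspace $\ker\ell$, whose dimension is at least $d-1$. Counting its lattice points gives the bound.
\end{proof}

This completes the proof of Theorem~\ref{A}.

\section{An Extremal Family}\label{sec:kron}

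We now show that $\L_n$ attains the upper bounds. A connection between these algebras and symmetric interval exchanges appears in~\cite{DLPPRT}. We derive the form we need directly from the flow algorithm.

\subsection{From flows to interval exchanges}

Let $\lambda=(\lambda_0,\dots,\lambda_{n-1})$ be a nonnegative vector with sum $|\lambda|$. Cut $[0,|\lambda|)$ into consecutive \textbf{blocks} $0,\dots,n-1$ of these lengths. Let $T_\lambda$ translate the blocks so that they appear in the reverse order.

Let $Z_n$ be the set of $\lambda\in\Z^n$, with $\lambda_0\geq0$ and all other entries positive, such that some orbit of $T_\lambda$ misses block $0$. Let $z_n(L)$ count the $\lambda\in Z_n$ with $|\lambda|\leq L$.

The fringed quiver of $\L_n$ has extra arrows $e_0,f_0$ into vertex $1$ and $e_n,f_n$ out of vertex $n$. Its straight routes are $e=e_0\cdots e_n$ and $f=f_0\cdots f_n$, so $d=n+2$.

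\begin{lemma}\label{lem:iet}
For $\L_n$, we have $N(L)\gtrsim L^2\,z_n(L/4n)$.
\end{lemma}

\begin{proof}
Given $\lambda\in Z_n$, put $x_0=\lambda_0$, and put $x_i=\lambda_i+\dots+\lambda_{n-1}$ for $1\leq i\leq n$. Thus $x_n=0$. Setting $F_\lambda(e_i)=F_\lambda(f_i)=x_i$ defines a flow of size at most $2n|\lambda|$.

At vertex $i$, the flow algorithm identifies the intervals of $e_{i-1},f_i^{-1}$ with those of $e_i,f_{i-1}^{-1}$. Let $1\leq j<n$. A point $y\in[x_{j+1},x_j)$ of $e_1$ follows $e_1\cdots e_jf_j^{-1}\cdots f_1^{-1}$. It has coordinate $y-x_{j+1}$ on $f_j^{-1}$, and it returns to the interval $[0,|\lambda|)$ at vertex $1$ in position
\[
y-x_{j+1}+\lambda_0+\dots+\lambda_{j-1}.
\]
The other points at vertex $1$ form the interval $[x_1,x_1+\lambda_0)$, and they leave through $f_0^{-1}$. Up to reflecting $[0,|\lambda|)$, the return map is therefore $T_\lambda$ outside block $0$, and block $0$ is the exit.

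Since $\lambda$ is integral, an orbit missing block $0$ gives a whole unit interval of such orbits. So $F_\lambda$ is not a clique combination, and its bundle combination contains a band. The same holds for $F_\lambda+a\I(e)+b\I(f)$ for all integers $a,b\geq0$. These flows are distinct for distinct $(\lambda,a,b)$, since their values on $e_n$ and $f_n$ are $a$ and $b$.
\end{proof}

\subsection{Rauzy induction}

We recall the labelled form of Rauzy induction; see~\cite{Y}. Let $\pi$ be a pair of orderings of an alphabet, called the top and bottom rows, and let $\lambda$ be a positive vector of lengths. The associated interval exchange moves the blocks from the top order to the bottom order.

A \textbf{Rauzy move} compares the lengths of the last letters of the two rows. The longer one \textbf{beats} the shorter. The loser is removed from the end of its row and inserted in that row just after the winner. The loser's length is subtracted from the winner's. The new exchange is the first return map of the old one to an initial subinterval.

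A path $\omega$ of moves has a nonnegative matrix $B_\omega$ of determinant $1$, with $\lambda=B_\omega\lambda'$ for the initial and final lengths $\lambda$ and $\lambda'$. Each further move adds the winner's column to the loser's column. For every positive $\lambda'$, the induction starting from $B_\omega\lambda'$ begins with $\omega$. Write $\|B_\omega\|$ for the largest column sum.

For $k\geq2$, let $\pi_k$ have top row $1,\dots,k$ and bottom row $k,\dots,1$. It is standard that some loop at $\pi_k$ has a positive matrix. A \textbf{run} is a maximal sequence of consecutive moves with the same winner.

\begin{thm}[Veech~\cite{V}, Zorich~\cite{Z}; see also~\cite{Y}]\label{thm:VZ}
Consider the space of pairs $(\pi,\lambda)$ with $\pi$ reachable from $\pi_k$ and $|\lambda|=1$. The map which performs one run and then rescales is defined almost everywhere. It preserves an ergodic probability measure equivalent to Lebesgue measure. The logarithm of the norm of the matrix of a run is integrable for this measure.
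\end{thm}

\begin{lemma}\label{lem:series}
For large $R$, the sum of $\|B_\omega\|^{-k}$ over the loops $\omega$ at $\pi_k$ with $\|B_\omega\|\leq R$ is $\gtrsim\log R$.
\end{lemma}

\begin{proof}
Fix a loop $\omega_0$ at $\pi_k$ with positive matrix, and call a loop good if it ends with $\omega_0$. All column sums of a good loop $\omega$ are $\asymp\|B_\omega\|$. The proportion of $\lambda$ in the unit simplex whose induction begins with $\omega$ is the reciprocal of the product of the column sums. For a good loop this proportion is therefore $\lesssim\|B_\omega\|^{-k}$.

By Theorem~\ref{thm:VZ} and the ergodic theorem, for almost every $\lambda$ the first $m$ runs have a matrix of norm $e^{O(m)}$, and a fixed positive limiting proportion of them are followed by the path $\omega_0$. So for large $R$, at least half of all $\lambda$ have $\gtrsim\log R$ good initial segments of norm at most $R$. Integrating over $\lambda$ proves the lemma.
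\end{proof}

Let $\hat\pi$ have top row $0,1,\dots,k$ and bottom row $k,\dots,1,0$.

\begin{lemma}\label{lem:lift}
There is an injection $\omega\mapsto\hat\omega$ from loops at $\pi_k$ to loops at $\hat\pi$ in which $0$ never wins, such that $\|B_{\hat\omega}\|\lesssim\|B_\omega\|$.
\end{lemma}

\begin{proof}
For $\pi$ reachable from $\pi_k$, form $\pi^+$ by inserting $0$ at the start of the top row and just before $k-1$ in the bottom row. A move $\pi\to\pi'$ is also a move $\pi^+\to(\pi')^+$, unless $k-1$ loses as the last letter of the bottom row. In that case $0$ becomes last in the bottom row, and we reach $(\pi')^+$ by letting the same winner beat $0$.

This lifts $\omega$ to a loop $\omega^+$ at $\pi_k^+$. Columns $1,\dots,k$ evolve as they do along $\omega$. Whatever is added to column $0$ is also added to column $k-1$. Hence $\|B_{\omega^+}\|\leq\|B_\omega\|+1$.

Letting $k$ beat $0$ takes $\hat\pi$ to $\pi_k^+$. Letting $k$ beat $1,\dots,k-1$ in turn takes $\pi_k^+$ to $\hat\pi$. Define $\hat\omega$ by placing these two fixed paths before and after $\omega^+$. We recover $\omega$ by deleting the last $k-1$ moves and all moves in which $0$ loses.
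\end{proof}

\subsection{Counting exchanges}

\begin{prop}\label{prop:z}
For each $n\geq2$ and large $L$, we have $z_n(L)\gtrsim L^{n-1}(\log L)^{n-2}$.
\end{prop}

\begin{proof}
The case $n=2$ holds because $Z_2$ contains $(0,\lambda_1)$ for all $\lambda_1\geq1$. Let $n\geq3$ and $k=n-1$. Given a loop $\omega$ at $\pi_k$, an integer $t\geq1$ and $\xi\in Z_{n-1}$, put
\[
\lambda'=(\xi_0+t,\ \xi_1,\dots,\xi_{k-1},\ t),\qquad \lambda=B_{\hat\omega}\lambda'.
\]

We first check that $\lambda\in Z_n$. On blocks $1,\dots,k-1$, the map $T_{\lambda'}$ is $T_\xi$ with all positions shifted by $t$. So $T_{\lambda'}$ has an orbit missing block $0$. Now $T_{\lambda'}$ is the first return map of $T_\lambda$ to an initial subinterval. Block $0$ is the same interval for both maps, because $0$ stays first in the top row and never wins. Hence $T_\lambda$ also has an orbit missing block $0$.

Next, $\lambda$ determines $(\omega,t,\xi)$. Since $\lambda'$ is positive, the induction from $(\hat\pi,\lambda)$ follows $\hat\omega$ without ties. At the end of $\hat\omega$, the last letters are $k$ and $0$, and $\lambda'_0\geq\lambda'_k$. So $\hat\omega$ ends at the first time that $0$ is a last letter and is at least as long as its opponent. This recovers $\hat\omega$, and then $\omega$ and $\lambda'$.

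By Lemma~\ref{lem:lift}, there is a constant $c>0$ such that $|\lambda|\leq L$ whenever $t$ and $|\xi|$ are at most $u_\omega=cL/\|B_\omega\|$. We use only loops with $\|B_\omega\|\leq\sqrt L$, so that $u_\omega\geq c\sqrt L$. Induction gives
\[
z_n(L)\ \geq\sum_{\|B_\omega\|\leq\sqrt L}\lfloor u_\omega\rfloor\,z_{n-1}(u_\omega)
\ \gtrsim\ L^{n-1}(\log L)^{n-3}\sum_{\|B_\omega\|\leq\sqrt L}\|B_\omega\|^{-k}.
\]
Lemma~\ref{lem:series} supplies the last factor of $\log L$.
\end{proof}

\begin{thm}\label{thm:kron}
For $\L_n$ with $n\geq2$, and for large $r$ and $L$, we have $V(r)\asymp(\log r)^{n-2}/r$ and $N(L)\asymp L^{d-1}(\log L)^{n-2}$.
\end{thm}

\begin{proof}
Since $d=n+2$, Lemma~\ref{lem:iet} and Proposition~\ref{prop:z} give the lower bound on $N$. Proposition~\ref{prop:NV} transfers it to $V$. The upper bounds are Theorem~\ref{thm:upper}.
\end{proof}

\section{Regularity}\label{sec:reg}

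Let $\L$ be any gentle algebra. For a weighting $\nu$ of level $\infty$, define
\[
\mathcal E(\nu)=\sum_{\sigma\text{ inner}}12^{-|\sigma|}\big(\nu(\sigma^\wedge)+\nu(\sigma^\vee)\big),
\qquad
\mathcal K(\nu)=\sum_{\sigma\text{ inner}}12^{-|\sigma|}\min\big(\nu(\sigma^\wedge),\nu(\sigma^\vee)\big).
\]
If $F$ underlies $\nu$, then the strings of any fixed length have total weight at most $2|F|$. So both sums converge. Note that $\mathcal K(\nu)=0$ exactly when $\nu$ is kiss-free.

\begin{lemma}\label{lem:energy}
If $F$ underlies $\nu$, then $\mathcal E(\nu)\geq\mathcal E(\mu_F)+\mathcal K(\nu)$.
\end{lemma}

\begin{proof}
For inner $\sigma$, let $\kappa_\sigma=\min(\nu(\sigma^\wedge),\nu(\sigma^\vee))$. Let $\Delta_\sigma$ be the sum of $|\nu-\mu_F|$ over the four one-letter extensions of $\sigma$. Put $D_m=\sum_{|\tau|=m}|\nu(\tau)-\mu_F(\tau)|$. Then $D_1=0$, the $D_m$ are bounded, and $\sum_{|\sigma|=m}\Delta_\sigma\leq2D_{m+1}$.

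Apply~\eqref{eq:rec} to the row and column sums of $\nu$ at $\sigma$. Adding $\kappa_\sigma$ at $\sigma^\wedge$ and $\sigma^\vee$, and subtracting it at the other two entries, gives the values of $\nu$ on the two-sided extensions of $\sigma$. Hence the sum of $|\nu-\mu_F|$ over these four strings is at most $2\Delta_\sigma+4\kappa_\sigma$. It follows that
\[
D_{m+2}\leq4D_{m+1}+4\sum_{|\sigma|=m}\kappa_\sigma.
\]
So $D=\sum_{m\geq0}12^{-m}D_{m+1}$ satisfies $12D\leq4D+4\mathcal K(\nu)$, that is, $2D\leq\mathcal K(\nu)$.

The same description gives
\[
\nu(\sigma^\wedge)+\nu(\sigma^\vee)=|\nu(\sigma\gamma)-\nu(\alpha\sigma)|+2\kappa_\sigma
\ \geq\ \mu_F(\sigma^\wedge)+\mu_F(\sigma^\vee)-\Delta_\sigma+2\kappa_\sigma.
\]
Summing with weights $12^{-|\sigma|}$ yields $\mathcal E(\nu)\geq\mathcal E(\mu_F)-2D+2\mathcal K(\nu)$, and the lemma follows.
\end{proof}

\begin{thm}\label{thm:reg}
The function $H(F)=\frac1{24}\mathcal E(\mu_F)$ has all the properties in Theorem~\ref{C}. Moreover, $H(F+G)=H(F)+H(G)$ if and only if $\mu_F+\mu_G$ is kiss-free.
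\end{thm}

\begin{proof}
The function $H$ is positively homogeneous. Lemma~\ref{lem:energy} for $\nu=\mu_F+\mu_G$ gives $H(F+G)\leq H(F)+H(G)$, with strict inequality unless $\nu$ is kiss-free. If $\nu$ is kiss-free, then $\nu=\mu_{F+G}$ and equality holds. Thus $H$ is convex, and it is linear on the cone of each bundle.

Let $p$ be a self-compatible route. Its substrings of the form $\sigma^\wedge$ or $\sigma^\vee$ correspond to the pairs $i<j$ with $\e_i\neq\e_j$, and $|\sigma|=j-i-1$. Each is counted twice in $\mathcal E(\nu_p)$, once in each direction. So $H(\I(p))=h(p)$.

Let $K$ be a maximal clique, and let the linear function $\ell$ agree with $H$ on its cone. That cone has dimension $d$, so $\ell\leq H$ by convexity. Suppose $H(G)=\ell(G)$, and take $F$ in the interior of the cone. Then
\[
H(F+G)\geq\ell(F+G)=H(F)+H(G),
\]
so $\mu_F+\mu_G$ is kiss-free. Hence $\mu_{F+tG}=\mu_F+t\mu_G$ for $t>0$. For small $t$, the flow $F+tG$ lies in the cone of $K$. It follows that $\mu_G=\sum_{p\in K}c_p\nu_p$ for some real $c_p$. Since $c_p=\mu_G(p)\geq0$, the flow $G$ lies in the cone of $K$.
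\end{proof}

Restricting $H$ to $\F_1(\tL)$ gives regularity for the turbulence polyhedron.

\section{Lattice Points Outside the g-Vector Fan}\label{sec:g}

For a flow $F$ and an internal vertex $v$, let $\phi(F)_v$ be half of the total flow on arrows leaving $v$, minus half of the total flow on arrows entering $v$. By~\cite[\S7]{B}, the flow $F$ is a clique combination if and only if $\phi(F)$ lies in the g-vector fan of $\L$.

\begin{thm}\label{thm:g}
If $\L$ is representation-infinite, then $L^{n-1}\lesssim M(L)\lesssim L^{n-1}(\log L)^{n-2}$ for large $L$. For $\L_n$, we have $M(L)\asymp L^{n-1}(\log L)^{n-2}$.
\end{thm}

\begin{proof}
A nonnegative function $F$ on $E$ is a flow with $\phi(F)=\theta$ exactly when it increases by $\theta_v$ each time a straight route passes forwards through $v$. So $\phi$ sends integer flows to $\Z^n$, and each $\theta\in\Z^n$ has a unique preimage $F_\theta\in\F$ which vanishes somewhere on every straight route. The integer flows over $\theta$ are the flows
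\[
F_\theta+\sum_{p\text{ straight}}t_p\I(p),\qquad t_p\in\Z_{\geq0}.
\]
We have $|F_\theta|\lesssim\|\theta\|_\infty$ and $\|\phi(F)\|_\infty\leq|F|$. Hence, for some constant $c$,
\[
N(L)\ \lesssim\ L^s\,M(L)\ \lesssim\ N(cL).
\]
Since $d=n+s$, the result follows from Theorems~\ref{A} and~\ref{B}.
\end{proof}

Finally, the g-vector fan of a product of algebras is the product of their fans. For $0\leq j\leq n-2$, the product of $\L_{j+2}$ with $n-j-2$ copies of the ground field therefore has $M(L)\asymp L^{n-1}(\log L)^j$. So every integer exponent allowed by Theorem~\ref{D} occurs. We leave open whether every representation-infinite gentle algebra has such an exponent, and how to read it from the quiver.

\begin{thebibliography}{99}

\bibitem{ABD} A. Abram, J. Bastidas, B. Dequ\^ene, A. H. Morales, G. Park and H. Thomas, \textit{Flows on graphs with cycles, locally gentle algebras, and the Mutoperhedron}, arXiv:2601.08150.

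\bibitem{AY} T. Aoki and T. Yurikusa, \textit{Complete gentle and special biserial algebras are $g$-tame}, J. Algebraic Combin. 57 (2023), 1103--1137.

\bibitem{A} S. Asai, \textit{Non-rigid regions of real Grothendieck groups of gentle and special biserial algebras}, arXiv:2201.09543.

\bibitem{WIWT} M. von Bell, B. Braun, K. Bruegge, D. Hanely, Z. Peterson, K. Serhiyenko and M. Yip, \textit{Triangulations of flow polytopes, ample framings, and gentle algebras}, Selecta Math. (N.S.) 30 (2024), Paper No. 55.

\bibitem{B} J. Berggren, \textit{Flows on gentle algebras}, arXiv:2507.12688.

\bibitem{B2} J. Berggren, \textit{On the common generalization of gentle algebras and framed directed acyclic graphs}, arXiv:2605.24327.

\bibitem{BDMTY} T. Br\"ustle, G. Douville, K. Mousavand, H. Thomas and E. Y\i ld\i r\i m, \textit{On the combinatorics of gentle algebras}, Canad. J. Math. 72 (2020), 1551--1580.

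\bibitem{Cas} J. Cassaigne, \textit{Complexit\'e et facteurs sp\'eciaux}, Bull. Belg. Math. Soc. Simon Stevin 4 (1997), 67--88.

\bibitem{DKK} V. I. Danilov, A. V. Karzanov and G. A. Koshevoy, \textit{Coherent fans in the space of flows in framed graphs}, FPSAC 2012, Discrete Math. Theor. Comput. Sci. Proc. AR (2012), 481--490.

\bibitem{DLPPRT} B. Dequ\^ene, M. Lapointe, Y. Palu, P.-G. Plamondon, C. Reutenauer and H. Thomas, \textit{A generalization of perfectly clustering words and band bricks for certain gentle algebras}, arXiv preprint, 2023.

\bibitem{Ker} S. P. Kerckhoff, \textit{Simplicial systems for interval exchange maps and measured foliations}, Ergodic Theory Dynam. Systems 5 (1985), 257--271.

\bibitem{PPP} Y. Palu, V. Pilaud and P.-G. Plamondon, \textit{Non-kissing complexes and tau-tilting for gentle algebras}, Mem. Amer. Math. Soc. 274 (2021), no. 1343.

\bibitem{PY} P.-G. Plamondon and T. Yurikusa, with an appendix by B. Keller, \textit{Tame algebras have dense g-vector fans}, Int. Math. Res. Not. (2023), no. 4, 2701--2747.

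\bibitem{V} W. A. Veech, \textit{Gauss measures for transformations on the space of interval exchange maps}, Ann. of Math. 115 (1982), 201--242.

\bibitem{Y} J.-C. Yoccoz, \textit{Interval exchange maps and translation surfaces}, in Homogeneous flows, moduli spaces and arithmetic, Clay Math. Proc. 10 (2010), 1--69.

\bibitem{Z} A. Zorich, \textit{Finite Gauss measure on the space of interval exchange transformations. Lyapunov exponents}, Ann. Inst. Fourier 46 (1996), 325--370.

\end{thebibliography}

\end{document}
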